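\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\DD}{{\cal D}}
\newcommand{\CC}{{\cal C}}
\newcommand{\PP}{{\cal P}}
\newcommand{\FF}{{\cal F}}
\newcommand{\NN}{{\cal N}}
\newcommand{\LL}{{\cal L}}
\newcommand{\SSS}{{\cal S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{\bf Theorem}[subsection]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\thesubsection}{\arabic{subsection}}
\renewcommand{\theequation}{\thesubsection.\arabic{equation}}
\newcommand{\nsubsection}{\setcounter{equation}{0}\subsection}

\begin{document}
\title{Reflected BSDEs in non-convex regions:\\
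a necessary and sufficient condition for well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the compact connected sets of positive reach in
$\R^m$ in which reflected backward stochastic differential equations
with (stochastically) Lipschitz coefficients are well posed.
Uniqueness alone implies existence and Lipschitz dependence on the
terminal value, and it is equivalent to the existence of a suitable
geodesically convex function of two points. The condition is also
sufficient for random time-dependent regions. In every dimension it
holds for CAT(0) regions and for CAT($\kappa$) regions of radius less
than $\pi/(2\sqrt\kappa)$. At the critical radius the equation may
have no solution.
\end{abstract}

\nsubsection{Introduction}\label{sec1}

This paper deals with the following question: in which regions of
$\R^m$ is a backward stochastic differential equation with normal
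reflection (RBSDE for short) well posed?

For convex regions the answer is known. One-dimensional equations
were solved in \cite{CK,EKPPQ}, and equations in a fixed convex domain
in \cite{GP}. Klimsiak, Rozkosz and S\l omi\'nski \cite{KRS} treated
random time-dependent convex regions. For related results with jumps
see \cite{FOR,NO}.

Forward equations do not need convexity, and are well posed in every
smooth bounded domain \cite{LSz}. Backward equations behave
differently. In a non-convex region the reflection has to compensate
the martingale part, so the equation resembles a system with quadratic
growth. Chassagneux, Nadtochiy and Richou \cite{CNR} solved it in
smooth weakly star-shaped domains for small or Markovian data, and
observed that for $m\ge3$ uniqueness may fail even when the
coefficient is zero. Arnaudon, Chassagneux, Nadtochiy and Richou
\cite{ACNR} removed the restrictions on the data for $m=2$, in bounded
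simply connected domains which are locally $C^2$-diffeomorphic to
convex sets. Their proof rests on the fact that such a domain is a
CAT(0) space.

Our aim is to find the exact condition on the region, in any
dimension. Let $W$ be a $d$-dimensional Wiener process with augmented
natural filtration $(\FF_t)$, and let $\DD=\{D_t;\,t\in[0,T]\}$ be an
adapted family of compact connected subsets of $\R^m$. We study the
equation
\begin{equation}\label{eq1.1}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s+K_T-K_t,
\quad t\in[0,T],
\end{equation}
where $Y_t\in D_t$ and $dK_t$ is an inward normal to $D_t$ at $Y_t$.
The only regularity required of the regions is positive reach. This
allows convex sets, $C^{1,1}$ domains, the domains of \cite{ACNR} and
smooth submanifolds with boundary. The coefficient $f$ is Lipschitz
in $(y,z)$. Its Lipschitz constants may be random, subject to an
exponential moment condition. No smallness or Markov property of the
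data is assumed.

We say that a region $D$ satisfies condition (S) if there is a
function $\Psi(x,y)$ on $D\times D$ which is comparable with a power
of $|x-y|$, is convex along pairs of geodesics, and grows in a
controlled way when the two points are shifted and projected back on
$D$. The precise definition is in Section \ref{sec2}. Our main result,
Theorem \ref{thm4}, says that for a fixed region the following four
properties are equivalent: condition (S), uniqueness for all data,
existence and uniqueness for all data, and an $L^q$-Lipschitz estimate
for coefficients with deterministic Lipschitz constants. Sufficiency
is proved in Theorem \ref{thm3} for random regions which move in a
Lipschitz way in the Hausdorff metric.

In Section \ref{sec5} we verify (S) in three cases: regions which are
CAT(0) in their intrinsic metric, CAT($\kappa$) regions of radius less
than $\pi/(2\sqrt\kappa)$, and regions of reach $R$ contained in a
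ball of radius less than $R$. Thus a planar region is well posed if
and only if it is simply connected. In any dimension we get
well-posedness in each smooth bounded simply connected domain with at
most one negative principal curvature at every boundary point. Both
bounds on the radius are sharp: on the closed hemisphere, and also in
a half of a spherical shell, there is an RBSDE with constant
coefficient which has no solution.

Convex functions of two points are a classical tool for martingales on
smooth manifolds, see \cite{Ar,Em,Ke1}. Functions comparable with a
power of the distance were used by Picard \cite{Pi2} and, for
equations with drift, by Blache \cite{Bl}. Kendall \cite{Ke3} related
the existence of such a convex function to well-posedness of the
martingale problem, and we borrow from his work the idea of defining
$\Psi$ as an infimum over pairs of solutions.

Two further ideas are needed here. First, geodesics of a region with
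boundary are not $C^2$, $\Psi$ is only Lipschitz, and it need not
increase in the outward direction. We show that the Euclidean Moreau
envelope of any geodesically convex Lipschitz function is almost
convex in the ordinary sense and almost increasing along outward
normals. This makes It\^o's formula available in all dimensions, also
for approximate solutions. Second, we have to extract a quantitative
estimate from mere uniqueness. If the estimate fails, we use the
coefficient to bring a pair of solutions back, again and again, to a
position from which it coalesces with high probability. The result is
two different solutions with the same terminal value.

Our regions are bounded and move more regularly than those of
\cite{KRS}, so the results of that paper are not contained in ours.
Some restriction is unavoidable: under the assumptions of \cite{KRS}
on $f$ or on the motion, uniqueness fails in a smooth simply connected
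planar domain (Remark \ref{remKRS}).

\nsubsection{Notation and preliminary estimates}\label{sec2}

We write $\|z\|$ for the Euclidean norm of a matrix and $|K|_t$ for
the variation of $K$ on $[0,t]$. $\SSS$ is the space of c\`adl\`ag
adapted processes, with uniform convergence in probability. $\PP$ is
the space of progressively measurable $Z$ with
$\int_0^T\|Z_s\|^2ds<\infty$, with convergence in probability in
$L^2(0,T)$. $\PP^2$ consists of those $Z$ for which this integral has
finite expectation. Inequalities for second derivatives are meant in
the sense of distributions. The letter $C$ denotes constants, and
$\omega(\eps)$ quantities tending to $0$ with $\eps$. Both may change
from line to line.

A closed set $G$ has \emph{reach at least $R$} if each $x$ with
$\dist(x,G)<R$ has a unique nearest point $\Pi_G(x)$ in $G$. Let
$\Reach(R,N)$ be the class of nonempty compact connected subsets of
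the closed ball $B(0,N)$ with reach at least $R$. It is totally
bounded in the Hausdorff metric $\rho$. The cone of \emph{outward}
normals at $y\in G$ is
\[
\NN_G(y)=\{\nu:\ \langle\nu,x-y\rangle\le|\nu|\,|x-y|^2/(2R)
\ \mbox{ for all }x\in G\}.
\]

\begin{remark}[see Federer {\cite[Theorem 4.8]{Fe}}]\label{remF}
(a) $\NN_G(y)$ and the tangent cone of $G$ at $y$ are mutually polar
closed convex cones. In particular, $\nu\in\NN_G(y)$ whenever
$\langle\nu,x-y\rangle\le c|x-y|^2$ on $G$ for some $c$.\\
(b) If $\dist(x,G),\dist(x',G)\le r<R$, then
$x-\Pi_G(x)\in\NN_G(\Pi_G(x))$ and
\[
|\Pi_G(x)-\Pi_G(x')|\le(1-r/R)^{-1}|x-x'|.
\]
(c) $G\times G$ has reach at least $R$. Its projection and normal
cones are computed componentwise.
\end{remark}

A unit vector $\nu$ is called \emph{$\theta$-normal} to $G$ at a point
$y$ of the ambient space if
$\langle\nu,x-y\rangle\le\theta+|x-y|^2/(2R)$ for all $x\in G$. For
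$y$ in a bounded set, changing $y$ and $G$ by at most $\theta\le1$
turns a $\theta$-normal into a $C\theta$-normal.

By $d_G(x,y)$ we denote the infimum of the lengths of paths joining
$x$ and $y$ in $G$. A \emph{geodesic} is a locally shortest path with
constant, possibly zero, speed. Equivalently, it locally minimizes
$\int|\gamma'|^2$. Hence geodesics of $G\times G$ are pairs of
geodesics of $G$. The next lemma is essentially known (see
\cite{Ca,Ly}).

\begin{lemma}\label{lemG}
Let $G\in\Reach(R,N)$.
\begin{enumerate}
\item[\rm(a)] If $X$ is a $G$-valued random vector and
$v=E|X-EX|^2<R^2$, then $\dist(EX,G)\le v/R$.
\item[\rm(b)] Any two points of $G$ are joined by a shortest path, and
$d_G(x,y)\le C|x-y|$ with $C$ depending only on $R,N$ and the
dimension.
\item[\rm(c)] Each geodesic $\gamma$ has a Lipschitz derivative, and
a.e.\ $\gamma''\in\NN_G(\gamma)$ and $|\gamma''|\le|\gamma'|^2/R$.
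\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $r=\dist(EX,G)\le\sqrt v$. If $r>0$, put $y=\Pi_G(EX)$ and
$\nu=(EX-y)/r$. Then $r=E\langle\nu,X-y\rangle\le(v+r^2)/(2R)\le v/R$.

(b) If $|x-y|<R$, projecting the segment gives $d_G(x,y)\le2|x-y|$.
The set $G$ is connected and has an $R/3$-net of bounded cardinality,
so $d_G\le C$. Shortest paths exist by the Arzel\`a--Ascoli theorem.

(c) We may assume that $\gamma:[0,1]\to G$ is shortest, with speed
$\ell$. Let $\chi$ be Lipschitz with $\chi(0)=\chi(1)=0$, and put
$r_h=\dist(\gamma+h\chi,G)$. The path $\Pi_G(\gamma+h\chi)$ has speed
at most $|\gamma'+h\chi'|/(1-r_h/R)$. Comparing energies we get
\[
-\int_0^1\langle\gamma',\chi'\rangle\le\frac{\ell^2}R
\liminf_{h\downarrow0}\frac1h\int_0^1r_h.
\]
Since $r_h\le h|\chi|$, this gives $|\gamma''|\le\ell^2/R$. Now take
$\chi=\lambda(x-\gamma)$ with $x\in G$ and a test function
$\lambda\ge0$. By (a), $r_h\le h\lambda|x-\gamma|^2/R$ for small $h$.
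Hence $\langle\gamma'',x-\gamma\rangle\le\ell^2|x-\gamma|^2/R^2$ a.e.,
and Remark \ref{remF}(a) applies.
\end{proof}

By (c), every geodesic $\Gamma=(\gamma_1,\gamma_2)$ of $G\times G$
satisfies
\begin{equation}\label{eqmon}
\langle\gamma_1-\gamma_2,\gamma_1''-\gamma_2''\rangle
\ge-|\gamma_1-\gamma_2|^2|\Gamma'|^2/(2R^2).
\end{equation}

The following proposition converts geodesic convexity into Euclidean
convexity together with a boundary condition.

\begin{proposition}\label{propM}
Let $H\subset\R^n$ belong to $\Reach(R,N)$, let $\psi:H\to\R$ be
Lipschitz, and let $Q$ be a continuous map from $\R^n$ to nonnegative
definite matrices. Suppose that
$(\psi\circ\gamma)''\ge\langle Q(\gamma)\gamma',\gamma'\rangle$ for
every geodesic $\gamma$ of $H$. Put
\[
\psi^\eps(x)=\min_{y\in H}\Big(\psi(y)+\frac{|x-y|^2}{2\eps}\Big),
\qquad u^\eps=\psi^\eps*k_\eps,
\]
where $k_\eps$ is a smooth probability density supported in
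$B(0,\eps^2)$. If $\eps$ is small, $\dist(x,H)\le\eps^2$ and $\nu$ is
$\eps^2$-normal to $H$ at $x$, then
\begin{gather}
|u^\eps(x)-\psi(\Pi_H(x))|\le C\eps,\qquad|\nabla u^\eps(x)|\le C,
\qquad\langle\nabla u^\eps(x),\nu\rangle\ge-C\eps,\label{eqM1}\\
\nabla^2u^\eps(x)\ge Q(x)-\omega(\eps)I.\label{eqM2}
\end{gather}
The inequalities not involving $\nu$ hold for every such $x$. All
bounds depend only on $n,R,N,Q$ and the Lipschitz constant of $\psi$.
\end{proposition}
\begin{proof}
Let $|x'-x|\le2\eps^2$ and let $y$ be a minimizer for $x'$. Comparing
$y$ with $\Pi_H(x')$ we get $|x'-y|\le C\eps$. The function
$\psi^\eps$ is locally Lipschitz, and if it is differentiable at $x'$,
its gradient there is $(x'-y)/\eps$. Moreover,
\[
\langle\nu,y-x'\rangle\le3\eps^2+|y-x|^2/(2R)\le C\eps^2.
\]
Averaging over $x'$ gives (\ref{eqM1}).

Now let $|x'-x|\le\eps^2$, $|v|\le\eps^2$ and $x_s=x'+sv$. Let
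$\gamma:[-1,1]\to H$ be a shortest geodesic from a minimizer for
$x_{-1}$ to a minimizer for $x_1$. By Lemma \ref{lemG}(b),
$|\gamma(s)-x_s|\le C\eps$. Since $\gamma''$ is normal,
\[
\langle\gamma'',x_s-\gamma\rangle\le|\gamma''|\Big(\dist(x_s,H)
+\frac{|\Pi_H(x_s)-\gamma|^2}{2R}\Big)\le C\eps^2|\gamma'|^2.
\]
Hence $g(s)=\psi(\gamma(s))+|\gamma(s)-x_s|^2/(2\eps)$ satisfies
\[
g''\ge\langle Q(\gamma)\gamma',\gamma'\rangle
+\eps^{-1}|\gamma'-v|^2-C\eps|\gamma'|^2
\ge\langle Q(x)v,v\rangle-\omega(\eps)|v|^2.
\]
For the last step we used
$\langle Q(\gamma)\gamma',\gamma'\rangle\ge\langle
Q(\gamma)v,v\rangle-C|v||\gamma'-v|$, Young's inequality and the
continuity of $Q$. As $g(\pm1)=\psi^\eps(x'\pm v)$ and
$g(0)\ge\psi^\eps(x')$, it follows that
\[
\psi^\eps(x'+v)+\psi^\eps(x'-v)-2\psi^\eps(x')
\ge\langle Q(x)v,v\rangle-\omega(\eps)|v|^2.
\]
Averaging over $x'$ and letting $v\to0$ along a ray gives
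(\ref{eqM2}).
\end{proof}

\begin{definition}
A family $\CC\subset\Reach(R,N)$ satisfies \emph{condition} (S) if
there are $p\ge2$, $C>0$ and functions $\Psi_G:G\times G\to\R$,
$G\in\CC$, with the following properties.
\begin{enumerate}
\item[(S1)] $C^{-1}|x-y|^p\le\Psi_G(x,y)\le C|x-y|^p$, and
$\Psi_G(x,y)$ is Lipschitz in $(G,x,y)$.
\item[(S2)] $\Psi_G$ is convex along every geodesic of $G\times G$.
\item[(S3)] For fixed $G\in\CC$ and $x,y\in G$, as $G'\in\CC$ and
$a,b\in\R^m$ vary with $r=\rho(G,G')+|a|+|b|\to0$,
\begin{align*}
&\Psi_{G'}(\Pi_{G'}(x+a),\Pi_{G'}(y+b))\\
&\qquad\le\Psi_G(x,y)+Cr|x-y|^p+C|a-b||x-y|^{p-1}+o(r).
\end{align*}
\end{enumerate}
A set $D$ satisfies (S) if the family $\{D\}$ does.
\end{definition}

The coefficient $f:[0,T]\times\Omega\times\R^m\times\R^{m\times
d}\to\R^m$ is progressively measurable for fixed $(y,z)$. Our
hypotheses are as follows.
\begin{enumerate}
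\item[(H1)] $\xi$ is $\FF_T$-measurable and $\xi\in D_T$.
\item[(H2)] $|f(t,0,0)|\le\alpha_t$, where $\alpha\ge1$ is
progressively measurable and $V_t=\int_0^t\alpha_s\,ds$ satisfies
$Ee^{cV_T}<\infty$ for every $c>0$.
\item[(H3)] $|f(t,y,z)-f(t,y',z')|\le\alpha_t|y-y'|
+\alpha_t^{1/2}\|z-z'\|$.
\item[(H4)] $\DD$ is an adapted process with values in a family $\CC$
satisfying (S), and $\rho(D_s,D_t)\le L|t-s|$ for a constant $L$.
\end{enumerate}

\begin{definition}
A triple $(Y,Z,K)$ is a \emph{solution} of the RBSDE (\ref{eq1.1}) if
\begin{enumerate}
\item[(a)] $Y$ is continuous and adapted, $Y_t\in D_t$, and $Z\in\PP$;
\item[(b)] $K$ is continuous, adapted and of finite variation,
$K_0=0$, and $dK_t=-\nu_t\,d|K|_t$ with $\nu_t\in\NN_{D_t}(Y_t)$ for
$d|K|$-a.e.\ $t$;
\item[(c)] (\ref{eq1.1}) holds.
\end{enumerate}
For $\theta\in[0,1]$, a triple in $\SSS\times\PP\times\SSS$ is a
\emph{$\theta$-solution with drift $g$} if $K_0=0$, $K$ has finite
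variation, $dY=-g\,dt+Z\,dW-dK$, $\dist(Y_t,D_t)\le\theta$,
$|\Delta K_t|\le\theta$, and $-dK/d|K|$ is $\theta$-normal to $D_t$ at
$Y_{t-}$ for $d|K|$-a.e.\ $t$.
\end{definition}

These notions, and the results below, carry over verbatim to
subintervals of $[0,T]$. We first show that (S) implies strict forms
of convexity.

\begin{lemma}\label{lemphi}
If $\CC$ satisfies {\rm(S)}, there are smooth functions $\varphi_G$ on
$\R^m$ such that $\varphi_G(x)$ is bounded and Lipschitz on $\CC\times
B(0,N)$ and
\begin{equation}\label{eqphi}
\nabla^2\varphi_G(x)\ge I,\qquad
\langle\nabla\varphi_G(x),\nu\rangle\ge-R|\nu|/4,
\qquad x\in G,\ \nu\in\NN_G(x).
\end{equation}
\end{lemma}
\begin{proof}
All constants in this proof are independent of $G$. Choose $M$ so that
$M\Psi_G(o,x)-1>|x-o|^2$ whenever $o,x\in G$ and $|x-o|\ge R/4$. Put
\[
\psi_o(x)=\max\big(|x-o|^2,\,M\Psi_G(o,x)-1\big).
\]
By Lemma \ref{lemG}(c), $(|\gamma-o|^2)''\ge|\gamma'|^2$ along a
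geodesic as long as $|\gamma-o|<R/2$. Hence $\psi_o$ is convex along
all geodesics. It equals $|x-o|^2$ when $|x-o|\le r_0$, for some
$r_0\in(0,R/4)$. The sum $\psi$ of the $\psi_o$ over an $r_0/2$-net of
$G$ of bounded cardinality therefore satisfies
$(\psi\circ\gamma)''\ge|\gamma'|^2$.

Apply Proposition \ref{propM} with $Q=I$ and a small fixed $\eps$.
There is $\eta>0$ such that $2u^\eps$ satisfies (\ref{eqphi}) on each
$G'\in\CC$ with $\rho(G,G')\le\eta$. Take a finite $\eta/2$-net
$\{G_i\}$ of $\CC$, and let $\varphi_G$ be the convex combination of
the functions built for the $G_i$, with weights proportional to
$(\eta-\rho(G,G_i))^+$.
\end{proof}

\begin{lemma}\label{lemPhi}
Let $\CC$ satisfy {\rm(S)} and put $q=2p$. There are functions
$\Phi_G(x,y)\ge|x-y|^q$ which satisfy {\rm(S1)} and {\rm(S3)} with
exponent $q$, and such that along each geodesic
$\Gamma=(\gamma_1,\gamma_2)$ of $G\times G$,
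\begin{equation}\label{eqPhi}
(\Phi_G\circ\Gamma)''\ge\delta^q|\Gamma'|^2
+\delta^{q-2}|\gamma_1'-\gamma_2'|^2,\qquad\delta=|\gamma_1-\gamma_2|.
\end{equation}
\end{lemma}
\begin{proof}
Set $\Phi_G=M\Psi_G^2e^{\eta\chi}+|x-y|^q$, where
$\chi=\varphi_G(x)+\varphi_G(y)$. Along $\Gamma$ we have
$\chi''\ge\frac34|\Gamma'|^2$ and $|\chi'|\le C|\Gamma'|$, and
$\psi=\Psi_G\circ\Gamma$ is convex. So for small $\eta$,
\[
(\psi^2e^{\eta\chi})''\ge e^{\eta\chi}\big(2(\psi'+\eta\psi\chi')^2
+\eta\psi^2(\chi''-\eta\chi'^2)\big)\ge c\,\delta^q|\Gamma'|^2
\]
with $c>0$. By (\ref{eqmon}),
$(\delta^q)''\ge q\delta^{q-2}|\gamma_1'-\gamma_2'|^2
-C\delta^q|\Gamma'|^2$. This gives (\ref{eqPhi}) for large $M$.
Property (S1) is clear. Property (S3) is preserved by squaring (which
doubles the exponent) and by multiplication by a positive Lipschitz
function of $(G,x,y)$. It holds for $|x-y|^q$ because
\begin{equation}\label{eqproj}
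|\Pi_{G'}(x+a)-\Pi_{G'}(y+b)|\le(1-r/R)^{-1}(|x-y|+|a-b|).
\end{equation}
Hence it holds for $\Phi_G$.
\end{proof}

\begin{proposition}\label{propI}
Assume {\rm(H2)--(H4)}. There is $\beta>0$ with the following
property. Let $\eps$ be small, let $\theta\le\eps^2/2$, and let
$(Y,Z,K)$, $(Y',Z',K')$ be $\theta$-solutions with drifts $g,g'$. Then
there is a semimartingale $U$ such that
\[
|U_t-\Phi_{D_t}(\Pi_{D_t}(Y_t),\Pi_{D_t}(Y'_t))|\le C\eps,\qquad
dU\ge-\beta\alpha U\,dt+dM-dI.
\]
Here $M$ is a continuous local martingale with $d\langle M\rangle\le
C(\|Z\|^2+\|Z'\|^2)\,dt$, and
\begin{align*}
dI&=\omega(\eps)(\alpha+\|Z\|^2+\|Z'\|^2)\,dt
+(C\eps+C_\eps\theta)(d|K|+d|K'|)\\
&\quad+C\big(|g-f(t,Y,Z)|+|g'-f(t,Y',Z')|\big)\,dt.
\end{align*}
The quantities $\beta,C,\omega$ depend only on $\CC$ and $L$, and
$C_\eps$ depends also on $\eps$.
\end{proposition}
\begin{proof}
For $x=(x_1,x_2)\in\R^{2m}$ write $\delta(x)=|x_1-x_2|$. Apply
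Proposition \ref{propM} to $H_t=D_t\times D_t$ and
$\psi_t=\Phi_{D_t}$, with $Q$ given by (\ref{eqPhi}). Denote the
resulting functions by $\psi^\eps_t$ and $u(t,\cdot)$. They are
adapted. By (S1) and (H4), $\psi^\eps_t(x)$ is Lipschitz in $(t,x)$ on
bounded sets, with a deterministic constant.

We claim that for a.e.\ $t$, all $x$ with $\dist(x,H_t)\le\eps^2$ and
all ${\bf a}=(a,b)\in\R^{2m}$,
\begin{equation}\label{eqdrift}
-\partial_tu+\langle\nabla u,{\bf a}\rangle
\le C(1+|{\bf a}|)(\delta(x)^q+\eps)+C|a-b|\delta(x)^{q-1}.
\end{equation}
By Rademacher's theorem it suffices to prove this for $\psi^\eps$ at a
point of differentiability $(t,x)$ with $t>0$ and
$\dist(x,H_t)\le2\eps^2$, and then to convolve with $k_\eps$. Let $y$
be a minimizer for $(t,x)$, so that $|x-y|\le C\eps$. Put
\[
y_h=\Pi_{H_{t-h}}(y+h{\bf a}),\qquad n_h=y+h{\bf a}-y_h.
\]
Then $n_h$ is normal to $H_{t-h}$ at $y_h$, and $|n_h|\le
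Ch(1+|{\bf a}|)$. For small $h$ the point $x+h{\bf a}$ lies within
$3\eps^2$ of $H_{t-h}$ and within $C\eps$ of $y_h$. Therefore
\[
|x+h{\bf a}-y_h|^2\le|x-y|^2+2\langle n_h,x+h{\bf a}-y_h\rangle
\le|x-y|^2+C\eps^2|n_h|.
\]
Using $y_h$ as a competitor and applying (S3) for $\Phi$, we see that
$\psi^\eps_{t-h}(x+h{\bf a})-\psi^\eps_t(x)$ is at most
\[
Ch\big((1+|{\bf a}|)(\delta(y)^q+\eps)+|a-b|\delta(y)^{q-1}\big)+o(h).
\]
Since $|\delta(y)-\delta(x)|\le C\eps$, the claim follows.

Put $U_t=u(t,Y_t,Y'_t)$, $\delta=|Y-Y'|$ and
$\zeta^2=\|Z\|^2+\|Z'\|^2$. The field $u$ is smooth in $x$, and $u$
and its spatial derivatives are adapted and Lipschitz in $t$. So
It\^o's formula applies. By (\ref{eqM1}), the first order terms in
$dK,dK'$ are at least $-C\eps(d|K|+d|K'|)$. The corrections due to
jumps are at least $-C_\eps\theta(d|K|+d|K'|)$. Replacing $g,g'$ by
$a=f(t,Y,Z)$, $b=f(t,Y',Z')$ produces the last term of $dI$. We have
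\[
1+|{\bf a}|\le C(\alpha+\alpha^{1/2}\zeta),\qquad
|a-b|\le\alpha\delta+\alpha^{1/2}\|Z-Z'\|.
\]
By (\ref{eqM2}) and (\ref{eqdrift}), up to an error
$\omega(\eps)(\alpha+\zeta^2)$ the remaining drift of $U$ is at least
\[
\tfrac12\delta^q\zeta^2+\tfrac12\delta^{q-2}\|Z-Z'\|^2
-C(\alpha+\alpha^{1/2}\zeta)\delta^q
-C\alpha^{1/2}\delta^{q-1}\|Z-Z'\|\ge-\beta\alpha\delta^q.
\]
Finally, $\delta^q\le U+C\eps$.
\end{proof}

\begin{corollary}\label{corU}
Assume {\rm(H2)--(H4)}. Any two solutions of {\rm(\ref{eq1.1})} with
terminal values $\xi,\xi'$ satisfy
\begin{equation}\label{eqstab}
|Y_t-Y'_t|^q\le CE\big(e^{\beta(V_T-V_t)}|\xi-\xi'|^q\,|\,\FF_t\big),
\quad t\in[0,T].
\end{equation}
In particular, {\rm(\ref{eq1.1})} has at most one solution.
\end{corollary}
\begin{proof}
Stop when $V+\int(\|Z\|^2+\|Z'\|^2)\,ds+|K|+|K'|$ reaches a given
level, use Proposition \ref{propI} with $\theta=0$, and let
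$\eps\to0$. It follows that $e^{\beta V_t}\Phi_{D_t}(Y_t,Y'_t)$ is a
local submartingale. It is dominated by $Ce^{\beta V_T}$, so it is a
submartingale, and (\ref{eqstab}) follows. The process $Y$ determines
$Z$ and $K$.
\end{proof}

\nsubsection{Existence and uniqueness of solutions of RBSDEs}
\label{sec3}

All limits in this section are taken by means of the following result.

\begin{proposition}\label{propC}
Assume {\rm(H1)--(H4)}. Let $(Y^n,Z^n,K^n)$ be $\theta_n$-solutions
with drifts $g^n$, where $\theta_n\to0$. Suppose that $Y^n_T\to\xi$ in
probability and
\[
E\int_0^T|g^n_s-f(s,Y^n_s,Z^n_s)|\,ds\to0,\qquad
\sup_nE\Big(\int_0^T\|Z^n_s\|^2ds+|K^n|_T\Big)<\infty.
\]
Then $(Y^n,Z^n,K^n)$ converges in $\SSS\times\PP\times\SSS$ to a
solution of {\rm(\ref{eq1.1})} with $Z\in\PP^2$ and $E|K|_T<\infty$.
\end{proposition}
\begin{proof}
Put $\delta=|Y^n-Y^k|$, $\tau=\inf\{t:V_t\ge l\}\wedge T$ and
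$\sigma=\inf\{t:\delta_t>\eta\}\wedge\tau$. Apply Proposition
\ref{propI} to $e^{\beta V}U$ between $\sigma$ and $\tau$. For large
$n,k$ we get
\begin{align*}
\eta^qP(\sup_{t\le\tau}\delta_t>\eta)
&\le CE(e^{\beta V_\tau}\delta_\tau^q)+e^{\beta l}(C\eps+EI_T)\\
&\le CE(e^{\beta V_T}{\bf1}_{\{V_T\ge l\}})
+e^{\beta l}(CE\delta_T^q+C\eps+EI_T).
\end{align*}
Let $n,k\to\infty$, then $\eps\to0$, and then $l\to\infty$. This shows
that $Y^n$ converges in $\SSS$. Its limit $Y$ is continuous and
$Y_t\in D_t$. By It\^o's formula for $\delta^2$,
\begin{align*}
\int_0^T\|Z^n-Z^k\|^2ds&\le\delta_T^2
+2\sup_t\delta_t\Big(\int_0^T|g^n-g^k|\,ds+|K^n|_T+|K^k|_T\Big)\\
&\quad-2\int_0^T\langle Y^n-Y^k,(Z^n-Z^k)\,dW\rangle.
\end{align*}
The right-hand side tends to $0$ in probability, so $Z^n\to Z$ in
$\PP$. By (H3), $\int_0^T|g^n-f(s,Y,Z)|\,ds\to0$ in probability. Hence
$K^n\to K$ in $\SSS$ and (\ref{eq1.1}) holds. Fatou's lemma gives
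$Z\in\PP^2$ and $E|K|_T<\infty$.

It remains to check the direction of $dK$. For almost every sample
point there is a subsequence along which $Y^n,K^n$ converge uniformly
and $d|K^n|$ converges weakly to a finite measure $\mu\ge d|K|$. For
$x\in B(0,N)$ the definition of a $\theta_n$-normal gives
\[
\langle Y^n_{t-}-x,dK^n_t\rangle\le
\big(\theta_n+C\dist(x,D_t)+C|x-Y^n_{t-}|^2\big)\,d|K^n|_t.
\]
Pass to the limit and write $dK=-\nu\,d\mu$. For $\mu$-a.e.\ $t$ we
get $\langle\nu_t,x-Y_t\rangle\le C\dist(x,D_t)+C|x-Y_t|^2$, first for
$x$ in a countable dense subset of $B(0,N)$ and then for all $x$ in
this ball. By Remark \ref{remF}(a), $\nu_t\in\NN_{D_t}(Y_t)$.
\end{proof}

Next we treat a fixed region and zero coefficient. As is usual for
martingales on manifolds (see \cite{Ke1,Pi1}), we begin with regular
terminal values.

\begin{proposition}\label{prop0}
Let $\CC$ satisfy {\rm(S)}, let $G\in\CC$ and $0\le s<t\le T$. For
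every $\FF_t$-measurable $\zeta\in G$, the RBSDE on $[s,t]$ in $G$
with $f=0$ and terminal value $\zeta$ has a solution such that
\begin{equation}\label{eqK}
Z\in\PP^2,\qquad|K|_t-|K|_s\le\frac1R\int_s^t\|Z_r\|^2dr,
\end{equation}
and
\begin{equation}\label{eqE}
E\int_s^t\|Z_r\|^2dr\le4E\big(\varphi_G(\zeta)-\varphi_G(Y_s)\big).
\end{equation}
The same holds if $G$ is $\FF_s$-measurable with finitely many values.
\end{proposition}
\begin{proof}
Inequality (\ref{eqE}) follows from (\ref{eqK}), (\ref{eqphi}) and
It\^o's formula. Solutions for the different values of a random $G$
can be pasted together. So we only need to find a solution satisfying
(\ref{eqK}) for nonrandom $G$.

For a continuous path $w:[0,T]\to\R^d$ let $w\otimes_sW$ be the path
$r\mapsto w(r\wedge s)+W_{r\vee s}-W_s$. Let $\LL_t(\lambda)$ be the
set of $G$-valued functionals $F$ with
$|F(w)-F(w')|\le\lambda\sup_{r\le t}|w(r)-w'(r)|$. Call
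$F\in\LL_t(\lambda)$ \emph{solvable on} $[s,t]$ if there is a
functional $F_s$ with the following property: for each
$\FF_s$-measurable random path $X$, the equation with terminal value
$F(X\otimes_sW)$ has a solution which satisfies (\ref{eqK}) and
$Y_s=F_s(X)$.

{\em Step 1.} We show that $F\in\LL_t(\lambda)$ is solvable if $t-s\le
R^2/(32d\lambda^2)$. Put $h=(t-s)/n$, $t_k=s+kh$, and
\[
F^n_n=F,\qquad F^n_k(w)=\Pi_G\big(EF^n_{k+1}(w\otimes_{t_k}W)\big).
\]
Suppose that $F^n_{k+1}\in\LL_{t_{k+1}}(\lambda_{k+1})$ with
$\lambda_{k+1}\le2\lambda$. By Doob's inequality, the variance of
$F^n_{k+1}(w\otimes_{t_k}W)$ is at most $16d\lambda^2h\le R^2/(2n)$.
By Lemma \ref{lemG}(a) and Remark \ref{remF}(b), $F^n_k$ is well
defined and belongs to $\LL_{t_k}(\lambda_k)$ with
$\lambda_k=\lambda_{k+1}/(1-\frac1{2n})$. Since
$(1-\frac1{2n})^{-n}\le2$, the induction reaches $k=0$.

Let $\tilde X=X\otimes_sW$. Define $Y^n_t=F(\tilde X)$ and
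$Y^n_r=E(F^n_{k+1}(\tilde X)\,|\,\FF_r)$ for $r\in[t_k,t_{k+1})$. On
these intervals write $dY^n=Z^ndW$. For $0<k<n$ we have
$Y^n_{t_k-}=\Pi_G(Y^n_{t_k})$. Let $K^n$ be the pure jump process with
$\Delta K^n=-\Delta Y^n$. Put $v_k=\int_{t_k}^{t_{k+1}}\|Z^n\|^2dr$.
By Lemma \ref{lemG}(a), applied to conditional laws,
\[
\dist(Y^n_r,G)\le Ch,\qquad
|\Delta K^n_{t_k}|\le R^{-1}E(v_k\,|\,\FF_{t_k})\le Ch.
\]
Thus $(Y^n,Z^n,K^n)$ is a $Ch$-solution with drift $0$, and by
Proposition \ref{propC} it converges to a solution. The
Burkholder--Davis--Gundy inequality gives $Ev_k^2\le Ch^2$. Hence
$\sum_k(v_k-E(v_k|\FF_{t_k}))\to0$ in $L^2$, and (\ref{eqK}) holds in
the limit. Finally, $|Y^n_s-F^n_0(X)|\le Ch$. Taking $X$ nonrandom we
see that $F^n_0$ converges pointwise. Its limit is the required $F_s$.

{\em Step 2.} Suppose that $F\in\LL_t(\lambda)$ is solvable on
$[s',t]$. Apply (\ref{eqstab}), with $\alpha=1$, to two nonrandom
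paths $X$. This gives $F_{s'}\in\LL_{s'}(C_0\lambda)$, where $C_0$
does not depend on $s'$. By Step 1, $F_{s'}$ is solvable on $[s'',s']$
if $s'-s''\le R^2/(32dC_0^2\lambda^2)$. Joining the two solutions
shows that $F$ is solvable on $[s'',t]$. After finitely many steps,
$F$ is solvable on $[s,t]$. This settles the case $\zeta=F(W)$.

{\em Step 3.} Such terminal values are dense for convergence in
probability. Indeed, it is enough to approximate a variable equal to
$x_i\in G$ when $W|_{[0,t]}\in B_i$, where $\{B_i\}$ is a finite Borel
partition. Choose compact sets $B_i'\subset B_i$ of almost the same
Wiener measure, and Lipschitz functionals $\chi_i$ with values in
$[0,1]$ and disjoint supports, with $\chi_i=1$ on $B_i'$. Let
$c_i:[0,1]\to G$ be Lipschitz paths from a fixed point $o$ to $x_i$.
Then $F=o+\sum_i(c_i(\chi_i)-o)$ is the desired approximation. By
(\ref{eqK}) and (\ref{eqE}), Proposition \ref{propC} applies to the
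corresponding solutions, and (\ref{eqK}) passes to the limit.
\end{proof}

In the general case we make the region piecewise constant, as in
\cite{KRS}, and we alternate between equations with zero coefficient
and shifts by the coefficient, similarly to \cite{ACNR}.

\begin{theorem}\label{thm3}
Under {\rm(H1)--(H4)} the RBSDE {\rm(\ref{eq1.1})} has exactly one
solution. It satisfies $Z\in\PP^2$, $E|K|_T<\infty$ and the estimate
{\rm(\ref{eqstab})}.
\end{theorem}
\begin{proof}
By Corollary \ref{corU}, only existence and the integrability remain
to be shown.

{\em Step 1.} Let $n$ be large, $h=T/n^3$, $t_k=kh$ and
$f_n=f{\bf1}_{\{|f|\le n\}}$. Choose $\FF_{t_k}$-measurable sets
$G_k\in\CC$, with finitely many values, such that
$\rho(G_k,D_{t_k})\le h$. Set $Y^n_T=\xi$. Given $Y^n_{t_{k+1}}$, let
$(\bar Y^k,\bar Z,\bar K)$ be the solution of Proposition \ref{prop0}
on $[t_k,t_{k+1}]$ in $G_k$ with terminal value
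$\Pi_{G_k}(Y^n_{t_{k+1}})$. For $t\in[t_k,t_{k+1})$ put
\[
g^n_t=f_n(t,\bar Y^k_t,\bar Z_t),\qquad
B_t=E\Big(\int_t^{t_{k+1}}g^n_s\,ds\,\Big|\,\FF_t\Big),\qquad
Y^n_t=\bar Y^k_t+B_t,
\]
and let $B_T=0$. Since $|B|\le nh$, all projections are well defined.
Between the grid points $dB=-g^ndt+\hat Z\,dW$, where
$E\int_0^T\|\hat Z\|^2ds\le n^3(nh)^2=T^2/n$.

Put $Z^n=\bar Z+\hat Z$. Let $dK^n=d\bar K$ between the grid points,
and
\[
\Delta K^n_{t_k}=\Pi_{G_{k-1}}(Y^n_{t_k})-Y^n_{t_k}
=-\Delta Y^n_{t_k},\quad k\ge1.
\]
Then $|\Delta K^n_{t_k}|\le Ch+|B_{t_k}|$, and $(Y^n,Z^n,K^n)$ is a
$Cnh$-solution with drift $g^n$.

{\em Step 2.} We have $|\bar Y^{k-1}_{t_k}-\bar Y^k_{t_k}|\le
Ch+2|B_{t_k}|$ and $\rho(G_{k-1},G_k)\le Ch$. Summing (\ref{eqE}) over
$k$ and using the Lipschitz property of $\varphi$ we obtain
\[
E\int_0^T\|\bar Z\|^2ds\le C+CE\int_0^T|g^n|\,ds
\le C+CE\int_0^T(\alpha+\alpha^{1/2}\|\bar Z\|)\,ds.
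\]
The left-hand side is finite, so it is bounded in $n$. By (\ref{eqK})
and the bound on the jumps, so is $E|K^n|_T$.

By the Cauchy--Schwarz inequality, the processes $f(\cdot,\bar Y,\bar
Z)$, which are bounded by $C\alpha+\alpha^{1/2}\|\bar Z\|$, are
uniformly integrable with respect to $dt\otimes P$. Since
\[
|g^n-f(\cdot,Y^n,Z^n)|\le|f_n-f|(\cdot,\bar Y,\bar Z)
+\alpha nh+\alpha^{1/2}\|\hat Z\|,
\]
the left-hand side tends to $0$ in $L^1(dt\otimes P)$. Proposition
\ref{propC} completes the proof.
\end{proof}

\nsubsection{Necessity of condition (S)}\label{sec4}

In this section $D\in\Reach(R,N)$ is fixed and has more than one
point. For a pair $X=(x,y)\in D\times D$ we write $\delta(X)=|x-y|$
and $d_D(X)=d_D(x,y)$. We build pairs of solutions from steps of two
kinds.

\begin{definition}
A \emph{drift step of cost $\tau$} is a Lipschitz path
$(x_s,y_s)_{s\in[0,\tau]}$ in $D\times D$ with $x_s\ne y_s$, together
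with Borel functions $a,b$ such that a.e.
\[
x'+a\in\NN_D(x),\qquad y'+b\in\NN_D(y),\qquad
|a|+|b|+\frac{|a-b|}{|x-y|}\le1.
\]
A \emph{martingale step} is given by a geodesic
$\Gamma:[l_0,l_1]\to D\times D$ and a number $l\in[l_0,l_1]$. It
starts at $\Gamma(l)$, has cost $0$, and ends at $\Gamma(l_1)$ with
probability $(l-l_0)/(l_1-l_0)$ and otherwise at $\Gamma(l_0)$.

A \emph{plan} from $X$ is a finite, possibly empty, tree of steps. The
first step starts at $X$, and each outcome of a step is followed by at
most one step, which starts at that outcome. We denote by $A$ the
total cost and by $\hat X$ the final pair. Both are random variables.
\end{definition}

A plan can be carried out in the filtration $(\FF_t)$ on consecutive
time intervals of any lengths, chosen according to the earlier
outcomes. On an interval $[s,s']$ a drift step is traversed with speed
$v=\tau/(s'-s)$. The two components then have drifts $\tilde a=va$ and
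$\tilde b=vb$. For a martingale step, take a variable with values
$l_0,l_1$ and mean $l$ which is a function of $W_{s'}-W_s$. Let $M_t$
be its conditional expectation given $\FF_t$, and follow
$\Gamma(M_t)$. By the It\^o--Tanaka formula,
\[
d\Gamma(M)=\Gamma'(M)\,dM+\tfrac12\Gamma''(M)\,d\langle M\rangle,
\]
and by Lemma \ref{lemG}(c) we may take $\Gamma''$ to be an outward
normal everywhere. When the plan is over, the pair stays at rest.

Let $Y,Y'$ be the two components. Both solve (\ref{eq1.1}), with their
own terminal values and with the same coefficient. This coefficient is
\begin{equation}\label{eqf}
f(t,y)=\tilde a_t+(\tilde b_t-\tilde a_t)
\min\Big(\frac{|y-Y_t|}{|Y'_t-Y_t|},1\Big)
\end{equation}
during drift steps, and $0$ otherwise. It satisfies the bounds in (H2)
and (H3) with $\alpha=1+v$ during drift steps and $\alpha=1$
otherwise. Thus
\begin{equation}\label{eqV}
V_T=T+A.
\end{equation}

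All these notions are symmetric in the two components. In Lemma
\ref{lemT} and Proposition \ref{propP} we therefore do not distinguish
$(x,y)$ from $(y,x)$. Fix a shortest path $c:[0,\ell]\to D$ with unit
speed and $\ell=\max d_D$. Put $S(r)=(c(0),c(r))$. Then $S$ is a
geodesic of $D\times D$.

\begin{lemma}\label{lemT}
For $r,r'\in(0,\ell]$ one can pass from $S(r)$ to $S(r')$ by drift
steps of total cost at most $C(1+|\log(r/r')|)$. If $\delta(X)>0$, one
can pass from $X$ to $S(d_D(X))$, and also back, by drift steps of
total cost at most $C$.
\end{lemma}
\begin{proof}
Take $a=-x'$, $b=-y'$ and rescale time. In this way a Lipschitz path
off the diagonal, run in either direction, becomes a drift step. Its
cost is the duration of the path multiplied by
\begin{equation}\label{eqcost}
\operatorname{ess\,sup}\big(|x'|+|y'|+|x'-y'|/|x-y|\big).
\end{equation}
Let $r\le\ell$. By Lemma \ref{lemG}(b), moving one point along a path
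of length at most $r$ costs at most $C$, provided its $d_D$-distance
from the other point stays at least $r/4$. In particular, the distance
can be changed by a factor of at most $2$ along a shortest path at
cost $C$. This proves the first assertion. Two more operations have
cost at most $C$.

{\em Turning.} If $d_D(z,u)=d_D(z,u')=r$, we can pass from $\{z,u\}$
to $\{z,u'\}$. If $d_D(u,u')\le r/2$, move $u$ to $u'$. Otherwise move
$z$ to $u'$ along a shortest path. After length $s$ the distance to
$u$ is at least $\max(r-s,s-r/2)\ge r/4$. Then move $u$ to $z$, with
the same bound.

{\em Sliding.} A pair $(\gamma(s),\gamma(s+r))$ can be moved along a
shortest path $\gamma$ with unit speed. Here (\ref{eqcost}) is bounded
because $|\gamma'(s)-\gamma'(s+r)|\le r/R$.

Now let $X=(x,y)$ and $r=d_D(X)$. One of the points, say $x$, has
distance at least $r/2$ from $c(0)$. Move $y$ halfway towards $x$.
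Turn the pair at $x$ onto a shortest path from $x$ to $c(0)$, and
slide it until one point reaches $c(0)$. Turn it onto $c$, and double
the distance.
\end{proof}

Consider the following property of $D$.
\begin{enumerate}
\item[(P)] There is $\eps\in(0,1)$ such that $E\delta(\hat
X)\ge\eps\delta(X)$ for every $X$ and every plan from $X$ with $A\le1$
along which $\delta$ never exceeds $2\delta(X)$.
\end{enumerate}

\begin{proposition}\label{propP}
If {\rm(P)} fails, there are $\xi$ and $f=f(t,y)$ satisfying
{\rm(H1)--(H3)} for which the RBSDE in $D$ has two different solutions
with $Z\in\PP^2$ and $E|K|_T<\infty$.
\end{proposition}
\begin{proof}
For each $n$ take a plan as in (P), from a pair $X_n$ with
$\delta(X_n)>0$, such that $E\delta(\hat X_n)\le\eps_n\delta(X_n)$.
The number $\eps_n$ is chosen below. Put $r_n=d_D(X_n)$.

A \emph{cycle of type $n$} is the following plan from $S(r_n)$. Pass
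to $X_n$ and run the chosen plan. Let $r=d_D(\hat X_n)$, and note that
$r\le Cr_n$. If $r=0$, stop. Otherwise pass to $S(r)$. If $r\ge r_n$,
pass on to $S(r_n)$. If $r<r_n$, make a martingale step along
$S|_{[0,r_n]}$.

By Lemma \ref{lemT}, the cost of a cycle is at most a constant $C_1$
which does not depend on $n$. The cycle ends on the diagonal or at
$S(r_n)$. The second case has probability at most $Er/r_n\le C\eps_n$,
and we choose $\eps_n$ so that this is at most $e^{-n}$.

Let $k_n$ be the cost of a passage from $S(r_n)$ to $S(r_{n+1})$, and
choose integers $N_n\ge\max(1,k_n)$. Starting from $S(r_1)$, run $N_1$
cycles of type $1$, pass to $S(r_2)$, run $N_2$ cycles of type $2$,
and so on. Stop as soon as a cycle ends on the diagonal. The $j$th
cycle, together with the passage that may follow it, is carried out on
$[T(1-2^{1-j}),T(1-2^{-j})]$.

Let $n(j)$ be the type of the $j$th cycle, and let $J$ be the number
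of cycles that are started. Then
\[
P(J>j)\le\exp\big(-n(1)-\dots-n(j)\big).
\]
As $n(j)\to\infty$, the variable $J$ is finite and has all exponential
moments. The cost $k_n$ is paid only after $N_n\ge k_n$ cycles of type
$n$, so $A\le(C_1+1)J$. By (\ref{eqV}), the coefficient (\ref{eqf})
satisfies (H2) and (H3). The two components solve the RBSDE with
$Y_T=Y'_T$, whereas $Y_0\ne Y'_0$.

For the integrability, let $b_n<\infty$ bound the expected increase of
$\int(\|Z\|^2+\|Z'\|^2)\,ds+|K|+|K'|$ during one cycle of type $n$ and
the passage to $S(r_{n+1})$. It does not depend on the timing or on
the $N_i$. For $n\ge2$ the expected number of cycles of type $n$ is at
most $2e^{-N_{n-1}}$. It suffices to take the $N_n$ so large that
$\sum_nb_ne^{-N_{n-1}}<\infty$.
\end{proof}

\begin{proposition}\label{propS}
If $D$ has property {\rm(P)}, then it satisfies {\rm(S)}.
\end{proposition}
\begin{proof}
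{\em Step 1.} Choose $p\ge2$ with $2^p\ge4/\eps$, and define $\Lambda$
by $e^\Lambda=(4/\eps)(2/\eps)^p$. We claim that every plan from $X$
satisfies
\begin{equation}\label{eqlow}
E\big(e^{\Lambda A}\delta(\hat X)^p\big)\ge e^{-\Lambda}\delta(X)^p.
\end{equation}
We may assume that $\delta(X)>0$ and that the plan is not empty.
Divide its run into stages. A stage which begins at distance
$\delta_0$ lasts until the distance reaches $2\delta_0$, or the cost
has grown by $1$, or the plan ends. A martingale step is interrupted
when $M$ first reaches a parameter at which the distance is
$2\delta_0$. Each stage is then a plan as in (P), and what remains
after it is again a plan. Every stage begins off the diagonal. The
number of stages is bounded, because $A$ and $\delta$ are bounded and
$\delta$ is bounded away from $0$ on the finitely many drift steps.

At the start and at the end of each stage put $U=e^{\Lambda
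A'}\delta^p$, where $A'$ is the cost so far. Multiply $U$ by
$e^\Lambda$ if the plan has ended. By (P), with conditional
probability at least $\eps/4$ a stage ends at distance at least
$\eps\delta_0/2$. On this event $U$ is multiplied by at least $2^p$ if
the distance has doubled, and by at least $e^\Lambda(\eps/2)^p$ in the
other two cases. Both factors are at least $4/\eps$. Hence the
successive values of $U$ form a submartingale, which gives
(\ref{eqlow}).

{\em Step 2.} Define
\[
\Psi(X)=\inf E\big(e^{\Lambda A}\delta(\hat X)^p\big),
\]
the infimum being over all plans from $X$. Then
$e^{-\Lambda}\delta^p\le\Psi\le\delta^p$. Putting a martingale step in
front of two plans proves (S2). In the same way, for a drift step of
cost $\tau$ from $X$ to $X'$,
\begin{equation}\label{eqDP}
\Psi(X)\le e^{\Lambda\tau}\Psi(X').
\end{equation}

Let $X=(x,y)$, $\tilde X=(\tilde x,\tilde y)$ and
$\sigma=d_D(x,\tilde x)+d_D(y,\tilde y)>0$. If $\sigma\le\delta(X)/2$,
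then by (\ref{eqcost}) the two pairs are joined in both directions at
cost at most $C\sigma/\delta(X)$. So (\ref{eqDP}) gives
$|\Psi(X)-\Psi(\tilde X)|\le C\sigma$. If $\sigma>\delta(X)/2$, both
values are at most $(3\sigma)^p$. Thus $\Psi$ is Lipschitz and (S1)
holds.

{\em Step 3.} For $x=y$ property (S3) follows from (S1), so let $x\ne
y$. Fix $a,b$. Since $D$ has positive reach, there is a Lipschitz path
$x(h)\in D$, $h\ge0$, with
\[
x(0)=x,\qquad x'=a-n,\qquad n\in\NN_D(x(\cdot)),\quad|n|\le|a|
\quad\mbox{a.e.}
\]
This is the existence theorem for the perturbed sweeping process, see
\cite{ET}. We claim that $x(h)=\Pi_D(x+ha)+o(h)$.

Let $v$ be a limit point, as $h\downarrow0$, of $(x(h)-x)/h$ or of
$(\Pi_D(x+ha)-x)/h$. Then $v$ is tangent at $x$. Also
$a-v\in\NN_D(x)$, because $\NN_D$ has closed graph and convex values.
Finally, $\langle a-v,v\rangle\ge0$. For the first quotient this
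follows from Jensen's inequality, since $\langle n,x'\rangle=0$ and so
$|x'|^2=\langle a,x'\rangle$ a.e. For the second it follows from the
inequality defining the normal cone at $\Pi_D(x+ha)$, tested with $x$.
These three properties identify $v$ as the projection of $a$ on the
tangent cone, and the claim follows.

Define $y(h)$ in the same way from $y$ and $b$. For small $h$ the
reversed path gives a drift step from $(x(h),y(h))$ to $(x,y)$ of cost
at most $h(|a|+|b|+2|a-b|/|x-y|)$. By (\ref{eqDP}) and (S1),
\begin{align*}
&\Psi(\Pi_D(x+ha),\Pi_D(y+hb))-\Psi(x,y)\\
&\qquad\le\Lambda h\big((|a|+|b|)|x-y|^p+2|a-b||x-y|^{p-1}\big)+o(h).
\end{align*}
The difference quotients are uniformly Lipschitz in $(a,b)$, so the
remainder can be taken uniform on $\{|a|+|b|=1\}$. This is (S3).
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm4}
Let $D\subset\R^m$ be a compact connected set of positive reach. For
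the RBSDE {\rm(\ref{eq1.1})} with $D_t=D$ the following are
equivalent.
\begin{enumerate}
\item[\rm(a)] $D$ satisfies {\rm(S)}.
\item[\rm(b)] For all $\xi,f$ satisfying {\rm(H1)--(H3)} there is
exactly one solution.
\item[\rm(c)] For all $\xi,f$ satisfying {\rm(H1)--(H3)}, with $f$
independent of $z$, there is at most one solution with $Z\in\PP^2$ and
$E|K|_T<\infty$.
\item[\rm(d)] There is $q\ge1$ with the following property. For each
constant $\alpha\ge1$ there is $C$ such that any two solutions with a
common coefficient, satisfying {\rm(H2), (H3)} with this $\alpha$,
obey
\[
|Y_0-Y'_0|^q\le CE|Y_T-Y'_T|^q.
\]
\end{enumerate}
In particular, {\rm(b)--(d)} depend neither on $T$ nor on the
dimension of $W$.
\end{theorem}
\begin{proof}
The case of a single point is trivial. By Theorem \ref{thm3}, (a)
implies (b) and (d). Clearly (b) implies (c). By Proposition
\ref{propP}, (c) implies (P), and by Proposition \ref{propS}, (P)
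implies (a).

It remains to deduce (P) from (d). Carry out a plan as in (P) with
speed $v=2/T$ in all drift steps. These steps take time at most $T/2$,
and the martingale steps fit into the remaining time. Then
$\alpha\le1+2/T$, and (d) yields
\[
\delta(X)^q\le CE\delta(\hat X)^q\le C(2\delta(X))^{q-1}E\delta(\hat X).
\]
This is (P).
\end{proof}

\begin{remark}
The coefficient built in Proposition \ref{propP} has a random
Lipschitz constant. We do not know whether uniqueness for
deterministic constants alone, without the estimate in (d), implies
(S).
\end{remark}

\nsubsection{Regions with curvature bounded above}\label{sec5}

We call $G$ a CAT($\kappa$) region if $(G,d_G)$ is a CAT($\kappa$)
space, see \cite{AKP}. Put $r_G(o)=\max_xd_G(o,x)$. The \emph{radius}
of $G$ is $\min_or_G(o)$. The functions $\Psi$ used below are modelled
on those of J\"ager and Kaul \cite{JK} and Kendall \cite{Ke2}. Yokota
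\cite{Yo} proved the convexity of Kendall's function in CAT(1) spaces.

\begin{lemma}\label{lemJK}
Let $h>0$, $\ell_1,\ell_2\ge0$ and $\ell^2=\ell_1^2+\ell_2^2$. Let
$s\ge0$, $w_1$, $w_2$ be Lipschitz functions on an interval with
\[
s''\ge-\tfrac12\ell^2s\ \mbox{ on }\{s>0\},\qquad
w_i''\le-\ell_i^2w_i,\qquad|w_i'|\le2\ell_i,\qquad2h\le w_i\le1.
\]
Then $s^p\big((w_1-h)(w_2-h)\big)^{-p/2}$ is convex for $p=1+8/h^3$.
\end{lemma}
\begin{proof}
The function is continuous and nonnegative, so it suffices to work on
$\{s>0\}$. There it equals $e^{pF}$, where $F=\log
s-\frac12\log(u_1u_2)$ and $u_i=w_i-h$. We have
$u_i''\le-(1+h)\ell_i^2u_i$. Put $b=\frac12(u_1'/u_1+u_2'/u_2)$. Then
$|b|\le2\ell/h$ and $s'/s=F'+b$, so
\[
F''\ge\tfrac h2\ell^2+b^2-(F'+b)^2.
\]
Hence $F''+pF'^2\ge\frac h2\ell^2+(p-1)F'^2-4\ell|F'|/h\ge0$.
\end{proof}

\begin{theorem}\label{thm5}
Each of the following families satisfies {\rm(S)}, so that Theorem
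\ref{thm3} applies to it:
\begin{enumerate}
\item[\rm(a)] the whole class $\Reach(R,N)$, if $N<R$;
\item[\rm(b)] all {\rm CAT($\kappa$)} regions in $\Reach(R,N)$ of
radius at most $r_0$, where $\kappa>0$ and $r_0<\pi/(2\sqrt\kappa)$;
\item[\rm(c)] all {\rm CAT(0)} regions in $\Reach(R,N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) By scaling let $R=1$. Put $s=|x-y|$, $w(x)=1-|x|^2$ and
$h=(1-N^2)/2$. Along geodesics $\gamma_1,\gamma_2$ with speeds
$\ell_1,\ell_2$, inequality (\ref{eqmon}) gives
$s''\ge-\frac12\ell^2s$ where $s>0$. By Lemma \ref{lemG}(c),
\[
w(\gamma_i)''\le-2\ell_i^2(1-|\gamma_i|)\le-\ell_i^2w(\gamma_i).
\]
So $\Psi=|x-y|^p((w(x)-h)(w(y)-h))^{-p/2}$ satisfies (S2) by Lemma
\ref{lemJK}. Property (S1) is clear, and (S3) follows from
(\ref{eqproj}).

(b) By scaling let $\kappa=1$. Fix $r_1\in(r_0,\pi/2)$, and put
$h=\frac12\cos r_1$ and $s_G=2\sin(d_G/2)$. If $r_G(o)\le r_1$, then
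by triangle comparison $w_o=\cos d_G(o,\cdot)$ satisfies along
geodesics the conditions of Lemma \ref{lemJK}.

To check the condition on $s=s_G(\gamma_1,\gamma_2)$ near a parameter,
say $0$, at which $s>0$, consider the quadrilateral with vertices
$\gamma_1(-t),\gamma_1(t),\gamma_2(t),\gamma_2(-t)$. For small $t$ its
perimeter is less than $2\pi$. By Reshetnyak's majorization theorem
(see \cite{AKP}), there are a convex quadrilateral on the unit sphere
with the same side lengths, and a $1$-Lipschitz map from it to $G$
which sends sides isometrically onto sides. Let $\bar s$ be the
chordal distance between corresponding points of its two short sides.
Then $\bar s(\pm t)=s(\pm t)$ and $\bar s(0)\ge s(0)$. Also $\bar
s''\ge-\frac12\ell^2\bar s$, by (\ref{eqmon}) for the sphere. Hence
\[
s(t)+s(-t)-2s(0)\ge-\tfrac12\ell^2t^2(s(0)+O(t))
\]
locally uniformly, which gives $s''\ge-\frac12\ell^2s$.

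Define $\Psi_G=s_G^p\,\Theta_G$, where
\[
\Theta_G(x,y)=\max_{o:\,r_G(o)\le r_1}(r_1-r_G(o))
\big((w_o(x)-h)(w_o(y)-h)\big)^{-p/2}.
\]
As a maximum of geodesically convex functions, $\Psi_G$ satisfies
(S2). Shift a shortest path from $x$ to $y$ by $a$ and project it on
$G'$. For small $r=\rho(G,G')+|a|+|b|$, Remark \ref{remF}(b) and Lemma
\ref{lemG}(b) give
\[
d_{G'}(\Pi_{G'}(x+a),\Pi_{G'}(y+b))\le(1+Cr)d_G(x,y)+C|a-b|.
\]
Thus $s_G^p$ satisfies (S3), and $d_G(x,y)$ and $r_G(o)$ are Lipschitz
in all their arguments, including $G$. The weight $r_1-r_G(o)$
vanishes when the constraint on $o$ becomes active, so $\Theta_G(x,y)$
is Lipschitz too. It lies between two positive constants. This gives
(S1) and (S3).

(c) A CAT(0) space is CAT($\kappa$) for every $\kappa>0$, and the
radii are bounded by Lemma \ref{lemG}(b). Apply (b) with small
$\kappa$.
\end{proof}

\begin{corollary}
{\rm(a)} A compact connected set of positive reach in $\R^2$ has the
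properties of Theorem \ref{thm4} if and only if it is simply
connected.\\
{\rm(b)} Let $D\subset\R^m$ be the closure of a smooth bounded simply
connected domain. Suppose that at each boundary point at most one
principal curvature is negative, the curvatures of a ball being
positive. Then $D$ has the properties of Theorem \ref{thm4}.
\end{corollary}
\begin{proof}
(a) By a theorem of Lytchak and Stadler \cite{LS}, a closed Lipschitz
connected subset of the plane with trivial first homology is CAT(0) in
its intrinsic metric. This proves sufficiency. Conversely, suppose
that $D$ is not simply connected. Uniformly close loops are homotopic
through $\Pi_D$, so there is a shortest noncontractible loop $\gamma$
based at a given point $o$. It is a nonconstant geodesic. Under (S)
the function $\Psi(o,\gamma)$ would be convex, zero at both ends and
positive somewhere, which is impossible.

(b) By Alexander, Berg and Bishop \cite{ABB}, a smooth Euclidean
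domain is locally CAT(0) if its second fundamental form is not
negative definite on any tangent $2$-plane. A complete simply
connected length space which is locally CAT(0) is CAT(0), see
\cite{AKP}.
\end{proof}

The hemisphere in the next proposition belongs to $\Reach(1,1)$ and is
CAT(1) with radius $\pi/2$. So the strict inequalities in Theorem
\ref{thm5}(a), (b) are needed even for existence.

\begin{proposition}
Let $T=1/2$ and $f=(0,0,-2)$. Let $D\subset\R^3$ be the hemisphere
$\{|y|=1,\,y_3\ge0\}$ or the half shell $\{1\le|y|\le2,\,y_3\ge0\}$.
There is an $\FF_T$-measurable $\xi\in D$ for which
{\rm(\ref{eq1.1})} has no solution.
\end{proposition}
\begin{proof}
{\em Step 1.} Put $\sigma_t^2=2/t-2t/(1-t^2)>0$. We construct an
adapted process $(U_t)_{t\in(0,T]}$ on the unit circle of $\mathbb C$
with
\[
dU=i\sigma U\epsilon\,dW^1-\tfrac12\sigma^2U\,dt
\]
for some predictable sign $\epsilon$. The coupling we use is in the
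spirit of \cite{ES}. Let $T=t_0>t_1>\dots$ tend to $0$. The process
$U^n$ starts from $1$ at time $t_n$ and uses $\epsilon=1$ up to
$t_{n-1}$. For $n\ge2$ it then uses the sign opposite to that of
$U^{n-1}$ until the two meet, and afterwards follows $U^{n-1}$. Since
$\int_{0+}\sigma^2dt=\infty$, we can choose $t_{n-1}$ so small that
they meet before $t_{n-2}$ with probability at least $1-2^{-n}$. By
the Borel--Cantelli lemma, on each $[t,T]$ with $t>0$ the sequence
$U^n$ is eventually constant. Let $U$ be its limit.

Put $Y^*_t=(\sqrt{1-t^2}\,U_t,\,t)$ and $\xi=Y^*_T$. By It\^o's
formula,
\[
dY^*_t=-f\,dt+Z^*_t\,dW_t-t^{-1}Y^*_t\,dt.
\]
So $Y^*$ is a solution on each $[t,T]$, $t>0$, with $d|K^*|=dt/t$.

{\em Step 2.} Suppose that $(Y,Z,K)$ is a solution on $[0,T]$. On the
half shell the function $u=(|y|-1)^2$ has nonnegative Hessian,
nonnegative derivatives along outward normals, and satisfies
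$\langle\nabla u,f\rangle\le0$. So $u(Y)$ is a nonnegative
submartingale which vanishes at $T$. Hence $|Y|=1$. A normal to a set
is also a normal to any subset containing the base point, so in both
cases $Y$ is a solution in the hemisphere.

Consequently $-dK=Y\,dk-(0,0,1)\,dj$, where $j$ is increasing and
grows only when the third coordinate $Y^3$ is zero. It\^o's formula
for $|Y|^2=1$ gives $dk=-(2Y^3+\frac12\|Z\|^2)\,dt\le0$. Therefore
$Y^3_t-2t$ is a supermartingale.

Suppose that $Y_t=Y^*_t$ for some $t>0$. Then $Y^3\ge t/2$ on
$[3t/4,t]$. On this interval $Y$ and $Y^*$ are solutions in the cap
$\{|y|=1,\,y_3\ge t/2\}$, and they coincide by Theorem \ref{thm5}(b).
Starting from $t=T$ we get $Y=Y^*$ on $(0,T]$. Hence
$|K|_T=\int_0^Tdt/t=\infty$, a contradiction.
\end{proof}

\begin{remark}\label{remKRS}
In convex regions it is enough to assume
$E\int_0^T|f(s,0,0)|^2ds<\infty$. This cannot replace (H2), even if
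$f$ does not depend on $(y,z)$. Let $D$ be a smooth simply connected
planar region which coincides with the exterior of the unit disc near
the arc $x(\vartheta)=(\sin\vartheta,\cos\vartheta)$,
$|\vartheta|\le1$. Put $\Gamma(\vartheta)=(x(\vartheta),x(-\vartheta))$.
The motion $\vartheta'=-\frac12\sin\vartheta$ is a drift step with
$a=b=(0,-\frac12)$. Run it from $\Gamma(1)$ to $\Gamma(1/4)$, and then
make a martingale step along $\Gamma|_{[0,1]}$. The pair returns to
$\Gamma(1)$ with probability $1/4$, and otherwise coalesces.

Repeat this until coalescence, giving time $2^{-j-1}T$ to each of the
two steps of the $j$th round. We get two different solutions with the
same terminal value. Their coefficient (\ref{eqf}) does not depend on
$y$, and
\[
E\int_0^T|f_s|^2ds\le C\sum_j4^{-j}2^j<\infty.
\]
Adding $\int_0^tf_s\,ds$ to both solutions gives nonuniqueness, with
zero coefficient, in the moving region $D_t=D+\int_0^tf_s\,ds$. This
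region satisfies all assumptions of \cite{KRS} except convexity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABB}
S.B. Alexander, I.D. Berg, R.L. Bishop, Geometric curvature bounds in
Riemannian manifolds with boundary, {\em Trans. Amer. Math. Soc.}
{\bf 339} (1993) 703--716.

\bibitem{AKP}
S. Alexander, V. Kapovitch, A. Petrunin, Alexandrov Geometry:
Foundations, Amer. Math. Soc., Providence, 2024.

\bibitem{Ar}
M. Arnaudon, Differentiable and analytic families of continuous
martingales in manifolds with connection, {\em Probab. Theory Related
Fields} {\bf 108} (1997) 219--257.

\bibitem{ACNR}
M. Arnaudon, J.-F. Chassagneux, S. Nadtochiy, A. Richou, Martingales
on a Euclidean manifold with a boundary and reflected BSDEs in
non-convex domains (2025). arXiv:2512.13200

\bibitem{Bl}
F. Blache, Backward stochastic differential equations on manifolds,
{\em Probab. Theory Related Fields} {\bf 132} (2005) 391--437.

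\bibitem{Ca}
A. Canino, On $p$-convex sets and geodesics, {\em J. Differential
Equations} {\bf 75} (1988) 118--157.

\bibitem{CNR}
J.-F. Chassagneux, S. Nadtochiy, A. Richou, Reflected BSDEs in
non-convex domains, {\em Probab. Theory Related Fields} {\bf 183}
(2022) 1237--1284.

\bibitem{CK}
J. Cvitani\'c, I. Karatzas, Backward stochastic differential equations
with reflection and Dynkin games, {\em Ann. Probab.} {\bf 24} (1996)
2024--2056.

\bibitem{ET}
J.F. Edmond, L. Thibault, Relaxation of an optimal control problem
involving a perturbed sweeping process, {\em Math. Program.} {\bf 104}
(2005) 347--373.

\bibitem{EKPPQ}
N. El Karoui, C. Kapoudjian, \'E. Pardoux, S. Peng, M.C. Quenez,
Reflected solutions of backward SDE's, and related obstacle problems
for PDE's, {\em Ann. Probab.} {\bf 25} (1997) 702--737.

\bibitem{Em}
M. \'Emery, Stochastic Calculus in Manifolds, Springer, Berlin, 1989.

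\bibitem{ES}
M. \'Emery, W. Schachermayer, A remark on Tsirelson's stochastic
differential equation, S\'eminaire de Probabilit\'es XXXIII, {\em
Lecture Notes in Math.} {\bf 1709} (1999) 291--303.

\bibitem{FOR}
I. Fakhouri, Y. Ouknine, Y. Ren, Reflected backward stochastic
differential equations with jumps in time-dependent random convex
domains (2015). arXiv:1501.05896

\bibitem{Fe}
H. Federer, Curvature measures, {\em Trans. Amer. Math. Soc.} {\bf 93}
(1959) 418--491.

\bibitem{GP}
A. Gegout-Petit, \'E. Pardoux, \'Equations diff\'erentielles
stochastiques r\'etrogrades r\'efl\'echies dans un convexe, {\em
Stochastics Stochastics Rep.} {\bf 57} (1996) 111--128.

\bibitem{JK}
W. J\"ager, H. Kaul, Uniqueness and stability of harmonic maps and
their Jacobi fields, {\em Manuscripta Math.} {\bf 28} (1979) 269--291.

\bibitem{Ke1}
W.S. Kendall, Probability, convexity, and harmonic maps with small
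image I: uniqueness and fine existence, {\em Proc. London Math. Soc.}
{\bf 61} (1990) 371--406.

\bibitem{Ke2}
W.S. Kendall, Convexity and the hemisphere, {\em J. London Math. Soc.}
{\bf 43} (1991) 567--576.

\bibitem{Ke3}
W.S. Kendall, Convex geometry and nonconfluent $\Gamma$-martingales
II: well-posedness and $\Gamma$-martingale convergence, {\em
Stochastics Stochastics Rep.} {\bf 38} (1992) 135--147.

\bibitem{KRS}
T. Klimsiak, A. Rozkosz, L. S\l omi\'nski, Reflected BSDEs in
time-dependent convex regions, {\em Stochastic Process. Appl.}
{\bf 125} (2015) 571--596.

\bibitem{LSz}
P.-L. Lions, A.-S. Sznitman, Stochastic differential equations with
reflecting boundary conditions, {\em Comm. Pure Appl. Math.} {\bf 37}
(1984) 511--537.

\bibitem{Ly}
A. Lytchak, Almost convex subsets, {\em Geom. Dedicata} {\bf 115}
(2005) 201--218.

\bibitem{LS}
A. Lytchak, S. Stadler, Curvature bounds of subsets in dimension two,
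{\em J. Differential Geom.} {\bf 127} (2024) 1245--1265.

\bibitem{NO}
K. Nystr\"om, M. Olofsson, Reflected BSDE of Wiener--Poisson type in
time-dependent domains (2015). arXiv:1503.03367

\bibitem{Pi1}
J. Picard, Martingales on Riemannian manifolds with prescribed limit,
{\em J. Funct. Anal.} {\bf 99} (1991) 223--261.

\bibitem{Pi2}
J. Picard, Barycentres et martingales sur une vari\'et\'e, {\em Ann.
Inst. H. Poincar\'e Probab. Statist.} {\bf 30} (1994) 647--702.

\bibitem{Yo}
T. Yokota, Convex functions and barycenter on CAT(1)-spaces of small
radii, {\em J. Math. Soc. Japan} {\bf 68} (2016) 1297--1323.

\end{thebibliography}
\end{document}
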